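\documentclass[10pt,letterpaper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[unicode]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\N}{\mathbb N}
\newcommand{\PP}{\mathcal P}
\newcommand{\HH}{\mathcal H}
\newcommand{\restr}{\mathbin{\upharpoonright}}
\newcommand{\Lsm}{L_{\mathrm{sm}}}
\newcommand{\smle}{\leq_{\mathrm{sm}}}
\newcommand{\dsm}{\operatorname{deg}_{\mathrm{sm}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dg}[1]{\mathbf{#1}}
\newcommand{\unk}{\mathord{?}}
\newcommand{\Th}{\operatorname{Th}}
\newcommand{\Ann}{\operatorname{Ann}}
\newcommand{\col}{\operatorname{col}}
\newcommand{\Cyl}{\operatorname{Cyl}}
\newcommand{\Low}{\operatorname{Low}}
\newcommand{\Max}{\operatorname{Max}}
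\newcommand{\Code}{\operatorname{Code}}
\newcommand{\Deg}{\operatorname{Deg}}

\title[Definability in separation degrees]{On definability and automorphisms in the lattice of separation degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ershov's separation reducibility on disjoint pairs of sets induces a distributive lattice $\Lsm$. Bazhenov (2026) proved that its first-order theory is recursively isomorphic to second-order arithmetic. We strengthen this to a complete description of definability in $\Lsm$. The lattice has exactly two automorphisms: the identity and the map exchanging the components of a pair. It is biinterpretable with second-order arithmetic using one parameter, and the parameter cannot be omitted. A relation on $\Lsm$ is definable without parameters if and only if it is definable in second-order arithmetic and invariant under the exchange of components.
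\end{abstract}

\maketitle

\section{Introduction}

By a \emph{pair} we mean an ordered pair $A=(A^0,A^1)$ of disjoint subsets of $\omega$. Following Ershov~\cite{Ers70}, write $A\smle B$ if some total computable function maps $A^0$ into $B^0$ and $A^1$ into $B^1$. The degrees of pairs with non-empty components are the \emph{separation degrees}. Dvornikov and Rybina~\cite{DvR90} showed that they form a dense distributive lattice $\Lsm$. Answering a question that they left open, Bazhenov~\cite{Baz26} proved that $\Th(\Lsm)$ is recursively isomorphic to the theory of
\[
 \mathcal N_2=(\N,\PP(\N);+,\times,\in).
\]

His proof builds a copy of $\mathcal N_2$ inside $\Lsm$, but it does not connect a pair coded in this copy with the degree of that pair. Such a connection is called a \emph{biinterpretation}, and it determines all definable relations of a degree structure. For the Turing degrees, Slaman and Woodin~\cite{SW05} obtained a biinterpretation with parameters and showed that removing the parameters is equivalent to rigidity, which was recently established in~\cite{OAI26}. The many-one degrees, which embed into $\Lsm$, are at the other extreme: they have $2^{2^{\aleph_0}}$ automorphisms (see the discussion in~\cite{KH26}).

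The lattice $\Lsm$ has a natural automorphism $\dg a\mapsto\dg a^*$, induced by $A^*=(A^1,A^0)$. It moves the degree $\dg k=\dsm(K,\overline K)$, where $K$ is the halting set. We prove that this symmetry is the only obstacle to definability.

\begin{theorem}\label{thm:main}
\leavevmode
\begin{itemize}
\item[(a)] The only automorphisms of $\Lsm$ are the identity and $\dg a\mapsto\dg a^*$.
\item[(b)] The structure $(\Lsm,\dg k)$ is biinterpretable with second-order arithmetic. That is, $\mathcal N_2$ has an interpretation in $(\Lsm,\dg k)$ for which the map sending each pair of the interpreted model to its degree is definable, with no further parameters.
\item[(c)] A relation $\mathcal R\subseteq(\Lsm)^n$ is definable in $\Lsm$ without parameters if and only if it is invariant under $*$ and the set
\[
 \{(A_1,\dots,A_n):(\dsm A_1,\dots,\dsm A_n)\in\mathcal R\}
\]
is definable in $\mathcal N_2$ without parameters.
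\end{itemize}
\end{theorem}

The parameter in (b) is necessary, because $\mathcal N_2$ is rigid and $\Lsm$ is not. By (c), the sublattice of c.e.\ separation degrees, the copy $\{\dsm(X,\overline X)\}$ of the many-one degrees, and the operation $*$ are all definable from the order alone. Bazhenov's theorem also follows (see Subsection~\ref{subsec:final}).

Our proof of (a) has the two stages familiar from the Turing degrees. First, as in~\cite{SW05}, an automorphism is represented by a definable function. Then Baire category yields finitely many reductions, which are iterated. The idea of iterating a transported successor function is due to Kjos-Hanssen~\cite{KH18}, and related iterations appear in~\cite{OAI26,KH26}. We do not use the results of those papers. Here a non-zero degree has uncountably many predecessors and a reduction makes a single query, so both stages need other arguments. The elimination of parameters follows the usual pattern, as in~\cite{Baz26}.

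Section~\ref{sec:prelim} collects the tools and outlines the proof of Theorem~\ref{thm:main}, which occupies Sections~\ref{sec:arith}--\ref{sec:finish}.

\section{Preliminaries}\label{sec:prelim}

All computable functions below are total. Strings and tuples are identified with their codes, and $\eps,\delta$ range over $\{0,1\}$. The degree of a pair $A$ is denoted by $\dg a$, and similarly for other letters. Inclusions, unions, intersections and products of pairs are taken componentwise. The join in $\Lsm$ is given by $A\oplus B$ and the meet by $A\times B$. For $R\subseteq\omega$ put $A\restr R=(A^0\cap R,A^1\cap R)$.

To accommodate empty components, we allow a reduction to output one of two special symbols $\hat0,\hat1$, called \emph{answers}. Thus a reduction of $A$ to $B$ maps $A^\eps$ into $B^\eps\cup\{\hat\eps\}$. This changes nothing if both components of $B$ are non-empty, so we obtain the same lattice. Finite changes in a pair do not affect its degree. We have $\dg a=\dg 0$ iff $A$ has a \emph{separator}, i.e., a computable function $\omega\to\{0,1\}$ equal to $\eps$ on $A^\eps$. Otherwise $A$ is \emph{inseparable}.

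Write $\dg a\perp\dg b$ if $\dg a\wedge\dg b=\dg0$, and let $\Ann(\dg a)=\{\dg w:\dg w\perp\dg a\}$. If $A$ is inseparable and $e$ is an index of a computable function $T\colon\omega^2\to\{0,1\}$, define the pair $A^\perp_e$ by
\[
 (A^\perp_e)^\eps=\{b:T(b,k)=\eps\text{ for all }k\in A^\eps\}.
\]
Its components are disjoint because $A$ is inseparable. The next lemma is immediate from the definitions.

\begin{lemma}\label{lem:basic}
\leavevmode
\begin{itemize}
\item[(a)] $\dg a\le\dg u\vee\dg v$ iff $A\restr R\smle U$ and $A\restr\overline R\smle V$ for some computable set $R$.
\item[(b)] If $A$ is inseparable, then $\dg w\perp\dg a$ iff $W\smle A^\perp_e$ for some $e$.
\end{itemize}
\end{lemma}

A \emph{family of tests} is a uniformly computable sequence of functions $t_m\colon\omega\to\{0,1\}$.

\begin{lemma}\label{lem:tests}
There is a family of tests with the following property. For every computable $r\colon\omega^2\to\{0,1\}$ there are computable functions $m(n)$ and $\ell(n)$ such that $t_{m(n)}(k)\ne r(n,m(n))$ for all $n$ and all $k\ge\ell(n)$.
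\end{lemma}
\begin{proof}
Let $t_m(k)=1$ iff program $m$ on input $m$ outputs $0$ within $k$ steps. Let $m(n)$ be an index of $r(n,\cdot)$, and let $\ell(n)$ be its running time on input $m(n)$.
\end{proof}

\subsection{Exclusive pairs}

A pair $A$ is \emph{exclusive} if there is a computable function $E$ such that $E(k,k')=\eps$ for all distinct $k,k'\in A^\eps$. Subpairs and products of exclusive pairs are exclusive. A \emph{guess} for a pair $S$ is a computable function $L\colon\omega\to\{0,1,\unk\}$ mapping $S^\eps$ into $\{\eps,\unk\}$.

\begin{lemma}\label{lem:excl}
Let $S$ and $Q$ be subpairs of an exclusive pair. Then $\dg s\wedge\dg q=\dsm(S\cap Q)$. If $S\smle Q$, then there is a guess $L$ for $S$ such that every $k\in S^\eps$ with $L(k)=\unk$ belongs to $Q^\eps$.
\end{lemma}
\begin{proof}
To reduce $S\times Q$ to $S\cap Q$, send $\langle k,k\rangle$ to $k$, and use $E$ to answer on $\langle k,k'\rangle$ when $k\ne k'$. If $f$ reduces $S$ to $Q$, put $L(k)=\unk$ when $f(k)=k$, $L(k)=\delta$ when $f(k)=\hat\delta$, and $L(k)=E(k,f(k))$ otherwise.
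\end{proof}

For $G\in2^\omega$ and $(G,h)\in\HH:=2^\omega\times\omega^\omega$, define the pairs
\begin{align*}
 D(G)^\eps&=\{G\restr n:G(n)=\eps\},\\
 D(G,h)^\eps&=\{\langle G\restr n,h(n)\rangle:G(n)=\eps,\ h(n)\ne0\}.
\end{align*}
They are exclusive, since the longer of two strings shows which bit follows the shorter one. The \emph{column} of a binary string $\tau$ is $\col\tau=(|\tau|)_0$. Every string has extensions in every column.

\subsection{Baire category}

We use category in spaces of branches of pruned trees over countable alphabets. A \emph{cone} is the set of branches through a node, and we identify it with that node. If a nonmeager set is covered by countably many closed sets, then one of them contains a cone. A point is \emph{generic over} a real $Z$ if it is an interior point of every closed set that contains it and is arithmetical in $Z$. Such points form a comeager set. Under a continuous open surjection, a set with the Baire property is meager iff its preimage is meager.

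Fix a computable function $\varphi\colon2^{<\omega}\times\omega\to\omega$ with the following property:
\begin{equation}\label{eq:phi}
\parbox{0.84\textwidth}{given $\ell$ and a finite partial function $f$ from $2^{<\omega}$ to $\omega$, one can compute $j\ge1$ such that $\varphi(\tau,j+t)=f(\tau)$ for all $\tau\in\operatorname{dom}f$ and $t\le\ell$.}
\end{equation}
It suffices to reserve a separate interval of integers for each $(\ell,f)$.

Let $\Omega=2^\omega\times\omega^\omega\times\omega^\omega$. For a pair $A$, let $\Omega^m_A$ consist of those $(G,h,h')\in\Omega$ such that for all $n\ge m$,
\begin{equation}\label{eq:constraint}
 h(n)h'(n)\ne0\ \Longrightarrow\ \varphi(G\restr n,h(n))\in A^{G(n)}.
\end{equation}
Put $\Omega_A=\Omega^0_A$. The projections to $(G,h)$ and to $(G,h')$ map cones of $\Omega_A^m$ onto cones of $\HH$, because the remaining coordinate can be continued by zeros.

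\begin{lemma}\label{lem:cover}
For $\xi=(G,h,h')$, let $\dg d_\xi=\dsm(D(G,h)\times D(G,h'))$.
\begin{itemize}
\item[(a)] If $\xi\in\Omega_A^m$, then $\dg d_\xi\le\dg a$.
\item[(b)] If $\dg w\wedge\dg d_\xi\le\dg x$ for a nonmeager set of $\xi\in\Omega_A$, then $\dg w\wedge\dg a\le\dg x$.
\item[(c)] No degree bounds $\dg d_\xi$ for a nonmeager set of $\xi\in\Omega$.
\end{itemize}
In particular, every degree is the supremum of the degrees of exclusive pairs below it.
\end{lemma}
\begin{proof}
\textbf{(a)} Given $\langle\tau,j\rangle$ and $\langle\tau',j'\rangle$, we can answer if $\tau\ne\tau'$. Otherwise output $\varphi(\tau,j)$. This is correct on all but finitely many elements of the product.

\textbf{(b)} For a fixed function, being a reduction is a closed condition on $\xi$. So one computable $f$ reduces $W\times D(G,h)\times D(G,h')$ to $X$ throughout a cone $(\tau,\lambda,\lambda')$ of $\Omega_A$. Given $i$, compute $j\ge1$ with $\varphi(\tau,j)=i$. If $i\in A^\eps$, then $(\tau\eps,\lambda j,\lambda'j)$ is a node of $\Omega_A$. Hence $\langle b,i\rangle\mapsto f(b,\langle\tau,j\rangle,\langle\tau,j\rangle)$ reduces $W\times A$ to $X$.

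\textbf{(c)} Otherwise one reduction works throughout a cone $(\tau,\lambda,\lambda')$ of $\Omega$. This is impossible, since within this cone $\langle\langle\tau,1\rangle,\langle\tau,1\rangle\rangle$ can be put in either component.

The last assertion follows from (a) and from (b) with $\dg w=\dg a$.
\end{proof}

In Section~\ref{sec:aut} we use Souslin's theorem and the two results below. The space $F(\mathcal Y)$ of closed subsets of $\mathcal Y$ carries the Effros Borel structure.

\begin{theorem}[Theorems 16.1 and 29.22 of~\cite{Kec95}]\label{thm:novikov}
Let $\mathcal X,\mathcal Y$ be Polish spaces. If $\mathcal A\subseteq\mathcal X\times\mathcal Y$ is Borel (respectively, analytic), then so is $\{x:\mathcal A_x\text{ is nonmeager}\}$.
\end{theorem}

\begin{theorem}[Burgess, Hillard; Theorem 35.43 of~\cite{Kec95}]\label{thm:BH}
Let $\mathcal X,\mathcal Y$ be Polish spaces, and let $\mathcal F\subseteq F(\mathcal Y)$ be a coanalytic family containing all closed subsets of its members. Suppose that $\mathcal A\subseteq\mathcal X\times\mathcal Y$ is analytic and that each section $\mathcal A_x$ is a countable union of members of $\mathcal F$. Then $\mathcal A$ is covered by countably many Borel sets all of whose sections belong to $\mathcal F$.
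\end{theorem}

\subsection{Outline of the proof of the main result}

\begin{enumerate}
\item[(i)] In Section~\ref{sec:arith} we define, in the lattice, the degrees of the subpairs of an exclusive pair. With parameters, this gives a copy of $\mathcal N_2$ and a definable approximation $\dg e(A)\le\dg a$ to the degree of a coded pair $A$.
\item[(ii)] In Section~\ref{sec:orth} we use $\dg e$ to define the ideal $\Ann(\dg a)$ from $A$.
\item[(iii)] In Section~\ref{sec:degree} we define $\dg a$ itself. This is a biinterpretation with finitely many parameters.
\item[(iv)] In Section~\ref{sec:aut} we deduce from the form of these definitions that every automorphism has a Baire measurable representation on the pairs $D(G,h)$. We then show that it is the identity or $*$.
\item[(v)] In Section~\ref{sec:finish} we eliminate the parameters.
\end{enumerate}

\section{Interpreting arithmetic inside $\Lsm$}\label{sec:arith}

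The following relation is modelled on the Kreisel--Putnam axiom~\cite{KP57}, by which an implication with a negated premise distributes over a disjunction.

\begin{definition}
We write $x\sqsubseteq z$ if $x\le z$ and, whenever $x\wedge w\le u_0\vee u_1$, there are $v_0,v_1$ such that
\[
 z\wedge w\le v_0\vee v_1,\qquad x\wedge v_0\le u_0,\qquad x\wedge v_1\le u_1.
\]
\end{definition}

Substituting $x\wedge w$ for $w$ in the definition of $s\sqsubseteq z$, we see that
\begin{equation}\label{eq:pullback}
 s\sqsubseteq z\ \ \&\ \ x\le z\ \Longrightarrow\ x\wedge s\sqsubseteq x.
\end{equation}
Although its definition quantifies over all degrees, $\sqsubseteq$ is an arithmetical relation on pairs.

\begin{lemma}\label{lem:sub}
Let $\dg x\le\dg z$. Then $\dg x\sqsubseteq\dg z$ iff there are computable functions $\kappa\colon\omega\to\omega$ and $L\colon\omega^2\to\{0,1,\unk\}$ such that for all $a\in X^\eps$ and $n\in Z^\eps$,
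\begin{equation}\label{eq:sub}
 L(a,n)=\eps,\quad\text{or}\quad L(a,n)=\unk\ \text{ and }\ \kappa(n)\in X^\eps.
\end{equation}
\end{lemma}
\begin{proof}
Suppose that $\kappa$ and $L$ exist, and let $F$ reduce $X\times W$ to $U_0\oplus U_1$. We may assume that $F$ outputs no answers. Let $V_\delta$ be the restriction of $Z\times W$ to those $\langle n,b\rangle$ for which $F(\kappa(n),b)$ points to the summand $U_\delta$. Then $\dg z\wedge\dg w=\dg v_0\vee\dg v_1$. To reduce $X\times V_\delta$ to $U_\delta$, answer according to $L(a,n)$ if this value is not $\unk$, and use $F(\kappa(n),b)$ otherwise.

Now assume that $\dg x\sqsubseteq\dg z$.

\smallskip
\emph{Claim.} For every family of tests $(t_m)$ there are computable functions $f(a,n,m)$ and $r(n,m)$ such that for all $m$, all $a\in X^\eps$ and all $n\in Z^\eps$, the value $f(a,n,m)$ is either $\hat\eps$ or an element $a'\in X^\eps$ with $t_m(a')=r(n,m)$.

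Take $G$ generic over $(X,Z)$, and put $W=D(G)$ and
\[
 U_\delta=(X\times W)\restr\{\langle a,\tau\rangle:t_{\col\tau}(a)=\delta\}.
\]
By the definition of $\sqsubseteq$ and Lemma~\ref{lem:basic}(a), there are a computable $r'(n,\tau)\in\{0,1\}$ and a computable map sending each $(a,n,\tau)\in X^\eps\times Z^\eps\times W^\eps$ to $\hat\eps$ or to some $\langle a',\tau'\rangle\in U_{r'(n,\tau)}^\eps$. If $\tau'\ne\tau$, we can answer by the exclusiveness of $W$. So there is a computable $f'$ such that every $\tau\in D(G)^\eps$ has the following property: for all $a\in X^\eps$ and $n\in Z^\eps$, the value $f'(a,n,\tau)$ is $\hat\eps$ or an element $a'\in X^\eps$ with $t_{\col\tau}(a')=r'(n,\tau)$.

This is a closed condition on $G$, so it holds on a cone $\sigma$. Thus every $\tau\supseteq\sigma$ has the property for both values of $\eps$. Computably choose $\tau_m\supseteq\sigma$ in column $m$, and put $f(a,n,m)=f'(a,n,\tau_m)$ and $r(n,m)=r'(n,\tau_m)$. This proves the claim.

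\smallskip
First apply the claim to the family of Lemma~\ref{lem:tests}, and put $\rho(a,n)=f(a,n,m(n))$. For $a\in X^\eps$ and $n\in Z^\eps$, the value $\rho(a,n)$ is $\hat\eps$ or an element of $X^\eps\cap I_n$, where $I_n=\{k:k<\ell(n)\}$.

Next apply the claim to the tests ``$\rho(a,n)\in J$'', indexed by $n$ and a finite set $J$, and compose the resulting function with $\rho$. We obtain a computable function $\mu(a,n,J)$ and a computable predicate $Q(n,J)$ such that for $a\in X^\eps$ and $n\in Z^\eps$, either $\mu(a,n,J)=\hat\eps$, or $\mu(a,n,J)\in X^\eps\cap I_n$ and
\begin{equation}\label{eq:move}
 \mu(a,n,J)\in J\ \Longleftrightarrow\ Q(n,J).
\end{equation}

Call a non-empty set $C\subseteq I_n$ \emph{$n$-closed} if for all $a\in C$ and $J\subseteq I_n$ we have $\mu(a,n,J)\in C$ and Eq.~\eqref{eq:move} holds. Let $C$ and $C'$ be $n$-closed. Taking $J=C$ and $a\in C$, we get $Q(n,C)$. Taking $J=C$ and $a\in C'$, we then get $\mu(a,n,C)\in C\cap C'$. Hence $C\cap C'$ is $n$-closed. So if there is an $n$-closed set, there is a least one, and we let $\kappa(n)$ be its least element. Otherwise put $\kappa(n)=0$. The function $\kappa$ is computable.

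To compute $L(a,n)$, start from $\rho(a,n)$ and repeatedly apply the maps $\mu(\cdot,n,J)$, $J\subseteq I_n$, to all elements of $I_n$ obtained so far. If an answer appears, output its value. Otherwise output $\unk$. Let $a\in X^\eps$ and $n\in Z^\eps$. Then everything obtained lies in $(X^\eps\cap I_n)\cup\{\hat\eps\}$. If no answer appears, the elements obtained form an $n$-closed set, which contains $\kappa(n)$. This gives Eq.~\eqref{eq:sub}.
\end{proof}

\begin{lemma}\label{lem:subpairs}
If $Z$ is exclusive, then $\dg x\sqsubseteq\dg z$ iff $\dg x$ is the degree of a subpair of $Z$.
\end{lemma}
\begin{proof}
If $X\subseteq Z$, take $\kappa(n)=n$, $L(n,n)=\unk$, and $L(a,n)=E(a,n)$ for $a\ne n$. Conversely, given $\kappa$ and $L$, let $S^\eps=\{n\in Z^\eps:\kappa(n)\in X^\eps\}$. Then $\kappa$ reduces $S$ to $X$. A reduction $f$ of $X$ to $Z$ becomes a reduction to $S$ if we answer according to $L(a,f(a))$ whenever $f(a)$ is a number and $L(a,f(a))\ne\unk$.
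\end{proof}

We now choose the parameters. Fix $\Gamma\in2^\omega$ with the following two properties.
\begin{itemize}
\item[(R1)] Every c.e.\ set of true equations of the forms $\Gamma(m)=\eps$ and $\Gamma(m)=\Gamma(m')$, where $m\ne m'$, is finite.
\item[(R2)] If $(J_n)$ is a computable sequence of canonically indexed finite sets with $|J_n|>n$, then $\Gamma$ is constant on $J_n$ for only finitely many $n$.
\end{itemize}
Almost every $\Gamma$ has these properties: an infinite set of such equations holds with probability zero, and (R2) follows from the Borel--Cantelli lemma. We regard $\Gamma$ as the pair $\Gamma^\eps=\{m:\Gamma(m)=\eps\}$ and denote its degree by $\dg g$.

Let $(G_0,N_0,G_1,N_1)\in(2^\omega)^4$ be generic over $\Gamma$. Put
\[
 Y=D(G_0),\qquad Y_+=Y\restr\{\tau:N_0(|\tau|)=1\},\qquad Y_-=Y\restr\{\tau:N_0(|\tau|)=0\},
\]
and define $Z,Z_+,Z_-$ in the same way from $G_1,N_1$. Let $\Delta_\pm$ be the restriction of $Y_\pm\times Z_\pm$ to $\{\langle\tau,\tau'\rangle:\col\tau=\col\tau'\}$. Put $\Delta=\Delta_+\cup\Delta_-$ and $\dg d=\dsm\Delta$.

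\begin{lemma}\label{lem:generic}
\leavevmode
\begin{itemize}
\item[(a)] Every guess for $Y_-$ equals $\unk$ on all sufficiently long $\tau\subset G_0$.
\item[(b)] Every guess for $\Delta_-$ equals $\unk$ on $\langle\tau,\tau'\rangle$ whenever $\tau\subset G_0$ and $\tau'\subset G_1$ lie in the same column and are both sufficiently long.
\item[(c)] The product of a column of $Y_+$ and a column of $Z_+$ is inseparable. In particular, each of these columns is inseparable and has two infinite components.
\end{itemize}
\end{lemma}
\begin{proof}
For a fixed function, being a guess for one of these pairs is a closed condition on $(G_0,N_0,G_1,N_1)$. So it holds on a cone around this point. Consider strings $\tau,\tau'$ in the relevant columns that extend the corresponding initial segments of $G_0,G_1$. Within the cone, the element $\tau$ (respectively, $\langle\tau,\tau'\rangle$) can be put in either component of the pair. Hence the guess equals $\unk$ on it. In particular, the guess is not a separator.
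\end{proof}

Let $B=(B^0,B^1)$ consist of two arbitrary subsets of $\omega$, not necessarily disjoint. Put $Y_+[B]^\eps=\{\tau\in Y_+^\eps:\col\tau\in B^\eps\}$ and
\[
 \dg y_B=\dsm(Y_-\cup Y_+[B]),\qquad \dg e(B)=\dsm Y_+[B]=\dg y_B\wedge\dg y_+.
\]
If $B$ is a pair, then the function $\col$ shows that $\dg e(B)\le\dg b$. Consider the formula
\[
 \Cyl(x):=(\dg y_-\le x\sqsubseteq\dg y)\ \&\ \exists x'\,\bigl((\dg z_-\le x'\sqsubseteq\dg z)\ \&\ x\wedge\dg d=x'\wedge\dg d\bigr).
\]

\begin{lemma}\label{lem:cyl}
The map $B\mapsto\dg y_B$ is an order isomorphism from $\PP(\omega)\times\PP(\omega)$ onto the set defined by $\Cyl$.
\end{lemma}
\begin{proof}
Let $S\subseteq Y$ and $S'\subseteq Z$. By Lemma~\ref{lem:excl}, the degrees $\dg s\wedge\dg d$ and $\dg s'\wedge\dg d$ are represented by
\[
 \Delta_1=(S\times Z)\cap\Delta\quad\text{and}\quad\Delta_2=(Y\times S')\cap\Delta.
\]
For $S=Y_-\cup Y_+[B]$ and the analogous $S'$, these pairs coincide. So $\Cyl(\dg y_B)$ holds by Lemma~\ref{lem:subpairs}.

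Conversely, suppose that $\Cyl(\dg x)$ holds with the witness $\dg x'$. By Lemma~\ref{lem:subpairs}, these are the degrees of some $S\subseteq Y$ and $S'\subseteq Z$. By Lemmas~\ref{lem:excl} and~\ref{lem:generic}(a), after a finite change we have $Y_-\subseteq S$, and symmetrically $Z_-\subseteq S'$. Then $\Delta_1$ and $\Delta_2$ contain $\Delta_-$ and have the same degree. By Lemmas~\ref{lem:excl} and~\ref{lem:generic}(b), there is $n$ such that
\[
 \tau\in S^\eps\ \Longleftrightarrow\ \tau'\in (S')^\eps
\]
whenever $\tau\in Y_+^\eps$ and $\tau'\in Z_+^\eps$ lie in the same column and have length at least $n$. Every column contains such a $\tau'$. So for $\tau\in Y_+^\eps$ of length at least $n$, membership in $S^\eps$ depends only on $\col\tau$. Hence $\dg x=\dg y_B$ for some $B$.

Finally, let $\dg y_B\le\dg y_C$. By Lemmas~\ref{lem:excl} and~\ref{lem:generic}(a), all but finitely many elements of $Y_+[B]$ belong to $Y_+[C]$. By Lemma~\ref{lem:generic}(c), $B\subseteq C$.
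\end{proof}

\begin{proposition}\label{prop:arith}
With finitely many parameters, one can define in $\Lsm$ a copy of $\mathcal N_2$ and the map $B\mapsto\dg e(B)$ on it.
\end{proposition}
\begin{proof}
Represent a set $C$ by $\dg y_{(C,\emptyset)}$, a number $i$ by the atom $\dg y_{(\{i\},\emptyset)}$ of $\Cyl$, and membership by $\le$. These are definable with the parameter $\dg y_{(\omega,\emptyset)}$. We have $\dg e(\{i\},\{j\})\ne\dg0$ iff $i=j$. This definably matches the atoms $\dg y_{(\{i\},\emptyset)}$ and $\dg y_{(\emptyset,\{i\})}$. Hence the maps $B\mapsto\dg y_B$ and $B\mapsto\dg e(B)$ are definable.

In particular, the map sending $i$ to the degree $\dg p_i=\dg e(\{i\},\{i\})$ of the $i$-th column of $Y_+$ is definable. By symmetry, the set of degrees $\dg q_j$ of the columns of $Z_+$ is definable. For $R\subseteq\omega^2$, let $\dg d_R$ be the degree of $(Y\times Z)\restr\{\langle\tau,\tau'\rangle:R(\col\tau,\col\tau')\}$. By Lemmas~\ref{lem:excl} and~\ref{lem:generic}(c),
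\[
 R(i,j)\ \Longleftrightarrow\ \dg p_i\wedge\dg q_j\wedge\dg d_R\ne\dg0.
\]
Taking equality for $R$, we define the map $i\mapsto\dg q_i$. After that, any binary relation on the numbers is definable with one more parameter. The four relations $i=(j)_0$, $i=(j)_1$, $i=(j)_0+(j)_1$ and $i=(j)_0\cdot(j)_1$ define addition and multiplication.
\end{proof}

Let $\bar{\dg p}$ be the tuple consisting of these parameters, the degree $\dg g$, and the code of the set $\Gamma^1$. In the next two sections, ``definable'' means definable in $\Lsm$ from $\bar{\dg p}$, with pairs taken from the interpreted copy of $\mathcal N_2$.

\section{Defining orthogonality}\label{sec:orth}

The degree $\dg e(A)$ is bounded by $\dg y$, so it cannot serve as $\dg a$. Nevertheless, it allows us to compare the splittings of $\dg a\wedge\dg g$ with those of $\dg x\wedge\dg g$ for an arbitrary $\dg x$.

\begin{definition}
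The definable relation $\Low(A,x)$ says the following. Whenever $x\wedge\dg g\le u_0\vee u_1$, there is a computable set $R$ such that
\[
 \dg e\bigl((A\times\Gamma)\restr R\bigr)\le u_0\quad\text{and}\quad\dg e\bigl((A\times\Gamma)\restr\overline R\bigr)\le u_1.
\]
\end{definition}

By Lemma~\ref{lem:basic}(a) and the inequality $\dg e(B)\le\dg b$, we always have $\Low(A,\dg a)$.

\begin{lemma}\label{lem:low}
Let $H\in\HH$ be generic over $(\Gamma,G_0,N_0)$. If $\Low(D(H),\dg x)$ holds, then $\Ann(\dg x)\subseteq\Ann(\dsm D(H))$.
\end{lemma}
\begin{proof}
Let $T$ be a separator of $W\times X$. Put
\[
 U_\delta=(X\times\Gamma)\restr\{\langle a,m\rangle:T((m)_0,a)=\delta\}.
\]
From $\Low(D(H),\dg x)$ we get computable functions $r(i,m)\in\{0,1\}$ and $F$ with the following property. If
\begin{equation}\label{eq:valid}
 i\in D(H)^\eps,\qquad m\in\Gamma^\eps,\qquad \tau\in Y_+^\eps,\qquad\col\tau=\langle i,m\rangle,
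\end{equation}
then $F(\tau)$ is $\hat\eps$ or an element $\langle a,m'\rangle$ of $U_{r(i,m)}^\eps$. Let $F_1(\tau)=F(\tau)$ if this is an answer, and let $F_1(\tau)=m'$ otherwise. We first show that $F_1(\tau)=m$, apart from harmless exceptions.

The statement ``Eq.~\eqref{eq:valid} implies $F_1(\tau)\in\Gamma^\eps\cup\{\hat\eps\}$'' is a closed condition on $H$. So it holds on a cone $(\gamma,\lambda)$ around $H$. Let $I=\{\langle\gamma',j\rangle:\gamma'\supseteq\gamma,\ j\ne0\}$. This computable set contains all but finitely many elements of $D(H)$. Within the cone, each $i\in I$ can be put in either component of $D(H)$. Hence the statement remains true with ``$i\in I$'' in place of ``$i\in D(H)^\eps$''.

The new statement is a closed condition on $(G_0,N_0)$, arithmetical in $\Gamma$. By genericity, there is $\sigma\subset G_0$ such that it remains true with ``$\tau\supseteq\sigma$'' in place of ``$\tau\in Y_+^\eps$''. Thus, if $\tau\supseteq\sigma$, $\col\tau=\langle i,m\rangle$, $i\in I$ and $F_1(\tau)\ne m$, then $F_1(\tau)$ provides a true equation $\Gamma(m)=\eps$ or $\Gamma(m)=\Gamma(m')$. By (R1), there is $m_0$ such that this never happens for $m\ge m_0$.

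Let $i\in D(H)^\eps\cap I$ and $m\in\Gamma^\eps$, where $m\ge m_0$. By Lemma~\ref{lem:generic}(c), there is $\tau\in Y_+^\eps$ that extends $\sigma$ and lies in column $\langle i,m\rangle$. Then $F(\tau)=\langle a,m\rangle$ for some $a\in X^\eps$ with $T((m)_0,a)=r(i,m)$. Consequently, for such $i$ and $m$,
\begin{equation}\label{eq:vote}
 (m)_0\in W^\eps\ \Longrightarrow\ r(i,m)=\eps.
\end{equation}

For $n=\langle b,i\rangle$, consider the first $2n+1$ numbers $m\ge m_0$ with $(m)_0=b$. Let $v(n)$ be the majority value of $r(i,m)$ on them, and let $J_n$ be the set of those at which this value is taken. Then $|J_n|>n$. If $b\in W^\eps$, $i\in D(H)^\eps\cap I$ and $v(n)\ne\eps$, then Eq.~\eqref{eq:vote} shows that $\Gamma$ equals $1-\eps$ on $J_n$. By (R2), this happens for only finitely many $n$. So a finite variant of $v$ separates $W\times(D(H)\restr I)$, and $\dg w\perp\dsm D(H)$.
\end{proof}

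For $\xi=(G,h,h')\in\Omega$, let $O(\xi,w)$ be the definable relation
\[
 \exists x\,\exists x'\,\bigl(\Low(D(G,h),x)\ \&\ \Low(D(G,h'),x')\ \&\ w\wedge x\wedge x'=\dg0\bigr).
\]

\begin{proposition}\label{prop:orth}
For every pair $A$ and every degree $\dg w$, the following are equivalent:
\begin{itemize}
\item[(a)] $\dg w\perp\dg a$;
\item[(b)] $O(\xi,\dg w)$ holds for all $\xi\in\Omega_A$;
\item[(c)] $O(\xi,\dg w)$ holds for a nonmeager set of $\xi\in\Omega_A$.
\end{itemize}
In particular, the relation $\{(A,\dg w):\dg w\perp\dg a\}$ is definable.
\end{proposition}
\begin{proof}
For (a)$\Rightarrow$(b), take the degrees of $D(G,h)$ and $D(G,h')$ as witnesses and use Lemma~\ref{lem:cover}(a). Clearly (b) implies (c).

Assume (c). Discarding a meager set of $\xi$, we may assume that both $(G,h)$ and $(G,h')$ are generic over $(\Gamma,G_0,N_0)$. Lemma~\ref{lem:low} allows us to replace first $x$ by $\dsm D(G,h)$, and then $x'$ by $\dsm D(G,h')$, in the equation $\dg w\wedge x\wedge x'=\dg0$. Thus $\dg w\wedge\dg d_\xi=\dg0$ for a nonmeager set of $\xi$. Lemma~\ref{lem:cover}(b) gives (a).
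\end{proof}

\section{Defining the degree of a coded pair}\label{sec:degree}

For a pair $A$ and a set $N\subseteq\omega$, define the pair $C_{A,N}$ by
\[
 C_{A,N}^\eps=\{\langle k,\delta\rangle:k\in A^\eps,\text{ and }(k\notin N\text{ or }\delta=\eps)\}.
\]
Let $\Max(x,c)$ be the formula saying that the set $\{s\le x:s\perp c\}$ has a greatest element $s$, and that $s\sqsubseteq x$. Its truth depends only on $x$ and $\Ann(c)$.

\begin{lemma}\label{lem:exact}
For an exclusive pair $A$ and a degree $\dg x$, the following are equivalent:
\begin{itemize}
\item[(a)] $\dg x\le\dg a$;
\item[(b)] $\Ann(\dg a)\subseteq\Ann(\dg x)$, and $\Max(\dg x,\dg c_{A,N})$ holds for all $N$;
\item[(c)] $\Ann(\dg a)\subseteq\Ann(\dg x)$, and $\Max(\dg x,\dg c_{A,N})$ holds for a nonmeager set of $N$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $\dg a_N=\dsm(A\restr N)$. We have $\dg a_N\perp\dg c_{A,N}$: given $k'$ and $\langle k,\delta\rangle$, output $E(k,k')$ if $k\ne k'$, and $\delta$ otherwise.

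Moreover, $\dg a_N$ is the greatest degree below $\dg a$ that is orthogonal to $\dg c_{A,N}$. Indeed, let $f$ reduce $Q$ to $A$, and let $T$ separate $Q\times C_{A,N}$. Suppose that $q\in Q^\eps$ and $f(q)=k\in A^\eps$. Then $T(q,\langle k,\eps\rangle)=\eps$. So if $T(q,\langle k,0\rangle)$ and $T(q,\langle k,1\rangle)$ agree, we know $\eps$, and if they differ, then $k\in N$. Hence $Q\smle A\restr N$.

If $\dg x\le\dg a$, it follows that $\dg x\wedge\dg a_N$ is the greatest element required by $\Max(\dg x,\dg c_{A,N})$. It satisfies $\dg x\wedge\dg a_N\sqsubseteq\dg x$ by Lemma~\ref{lem:subpairs} and Eq.~\eqref{eq:pullback}. Thus (a) implies (b), and (b) clearly implies (c). We derive (a) from (c) in two steps.

\smallskip
\textbf{(1)} \emph{There is a guess $\Lambda$ for $X\times A$ such that for each $a\in X^\eps$, at most one $k\in A^\eps$ satisfies $\Lambda(a,k)=\unk$.}

Suppose that $\Max(\dg x,\dg c_{A,N})$ holds, with the greatest element $\dg s$. Take $\kappa$ and $L$ from Lemma~\ref{lem:sub} for $\dg s\sqsubseteq\dg x$. Let $f$ reduce $X\times(A\restr N)$ to $S$, and let $T$ separate $S\times C_{A,N}$. Define $\Lambda(a,k)$ by the first applicable clause:
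\[
 \Lambda(a,k)=\begin{cases}
 \delta,&\text{if }f(a,k)=\hat\delta,\\
 \delta,&\text{if }L(f(a,k),a)=\delta,\\
 \delta,&\text{if }T(\kappa(a),\langle k,0\rangle)=T(\kappa(a),\langle k,1\rangle)=\delta,\\
 \unk,&\text{otherwise.}
 \end{cases}
\]
Let $a\in X^\eps$ and $k\in A^\eps\cap N$. The first two clauses can only give $\eps$. If neither applies, then $\kappa(a)\in S^\eps$. In that case $T(\kappa(a),\langle k,\eps\rangle)=\eps$, and $T(\kappa(a),\langle k',\delta\rangle)=\eps$ for all $k'\in A^\eps\setminus N$ and both $\delta$. Therefore, for all $a\in X^\eps$ and $k\in A^\eps\cap N$:
\begin{itemize}
\item $\Lambda(a,k)\in\{\eps,\unk\}$;
\item if $\Lambda(a,k)=\unk$, then $\Lambda(a,k')\ne\unk$ for all $k'\in A^\eps\setminus N$.
\end{itemize}
For a fixed $\Lambda$, these are closed conditions on $N$. By (c), one computable $\Lambda$ satisfies them on a cone, say of length $n$. Then $\Lambda$ has the required properties for $k\ge n$. For the finitely many $k\in A^\eps$ with $k<n$, redefine $\Lambda(a,k)=\eps$.

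If $a\in X^\eps$, $k\in A^\eps$ and $\Lambda(a,k)=\unk$, we call $k$ the \emph{link} of $a$.

\smallskip
\textbf{(2)} \emph{There is a computable function sending each $a\in X^\eps$ either to $\hat\eps$ or to the link of $a$.}

Given a family of tests $(t_m)$, let $V^\eps$ consist of all $\langle a,m,\delta\rangle$ such that $a\in X^\eps$, and either $a$ has no link or its link $k$ satisfies $t_m(k)+\delta\equiv\eps\pmod2$. Then $\dg v\le\dg x$. Also $\dg v\perp\dg a$: output $\Lambda(a,k)$ if it is not $\unk$, and $(t_m(k)+\delta)\bmod2$ otherwise. Since $\Ann(\dg a)\subseteq\Ann(\dg x)$, we get $\dg v=\dg v\wedge\dg x=\dg0$.

Let $\Phi$ separate $V$. For $a\in X^\eps$ and any $m$, there are two possibilities:
\begin{itemize}
\item $\Phi(a,m,0)=\Phi(a,m,1)$. Then the common value is $\eps$.
\item $\Phi(a,m,0)\ne\Phi(a,m,1)$. Then $a$ has a link $k$, and $\Phi(a,m,0)=t_m(k)$.
\end{itemize}
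First use the family of Lemma~\ref{lem:tests}, with $r(a,m)=\Phi(a,m,0)$ and $m=m(a)$. We either learn $\eps$, or learn that $a$ has a link $k<\ell(a)$. In the latter case use the family of characteristic functions of singletons $\{j\}$, for $j<\ell(a)$. We either learn $\eps$ or find the link. The procedure makes a bounded search, so it defines a total function (we output $\hat0$ if the search fails). This function reduces $X$ to $A$.
\end{proof}

\begin{proposition}\label{prop:param}
The map $A\mapsto\dsm A$ is definable.
\end{proposition}
\begin{proof}
By Proposition~\ref{prop:orth}, the ideals $\Ann(\dg a)$ and $\Ann(\dg c_{A,N})$ are uniformly definable from $A$ and $N$. So Lemma~\ref{lem:exact}(b) defines the map on exclusive pairs. For an arbitrary $A$, Lemma~\ref{lem:cover} shows that $\dg a$ is the unique $\dg x$ such that
\[
 \dg b\le\dg x\ \Longleftrightarrow\ B\smle A\qquad\text{for all exclusive pairs }B.
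\]
Both exclusiveness and the right-hand side are expressible in $\mathcal N_2$.
\end{proof}

\section{Automorphisms of $\Lsm$}\label{sec:aut}

Throughout this section, $\pi$ is an arbitrary automorphism of $\Lsm$. We identify the set of all pairs with the Polish space $3^\omega$.

\subsection{A measurable representation}

\begin{proposition}\label{prop:measurable}
There is a Baire measurable map $H\mapsto X(H)$ from $\HH$ to $3^\omega$ such that $\dsm X(H)=\pi(\dsm D(H))$ for all $H$.
\end{proposition}
\begin{proof}
The relations $\le$, $\sqsubseteq$ and $\Max$, and the inclusion between annihilators, are preserved by $\pi$. They are Borel as relations on pairs. For $\sqsubseteq$ this is Lemma~\ref{lem:sub}. For the last two it then follows from Lemma~\ref{lem:basic}(b): for instance, if $\dg c\ne\dg0$, the degrees of the pairs $X\times C^\perp_e$ are cofinal in $\{\dg s\le\dg x:\dg s\perp\dg c\}$.

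Fix representatives for the $\pi$-images of the parameters $\bar{\dg p}$ and of the countably many atoms of $\Cyl$. We transfer our definitions along $\pi$ and compute their complexity.

\smallskip
\textbf{(1)} \emph{The relation $\dg x=\pi(\dg e(B))$ is analytic in $(B,X)$.} By Lemma~\ref{lem:cyl}, $\dg x=\pi(\dg y_B)$ iff $\dg x$ satisfies $\Cyl$ with the transferred parameters and bounds the images of exactly those atoms that lie below $\dg y_B$. This is analytic, and $\pi(\dg e(B))=\pi(\dg y_B)\wedge\pi(\dg y_+)$.

\smallskip
\textbf{(2)} \emph{The relation $\Low(A,\pi^{-1}(\dg x))$ is analytic in $(A,X)$.} Let $\Gamma'$ represent $\pi(\dg g)$. By Lemma~\ref{lem:basic}(a), it is enough to consider the splittings of $\dg x\wedge\pi(\dg g)$ obtained by restricting $X\times\Gamma'$ to a computable set and its complement. So only countable quantifiers are added to (1).

\smallskip
\textbf{(3)} \emph{The relation $\dg w\perp\pi(\dg a)$ is analytic in $(A,W)$.} By (2), the relation $O(\xi,\pi^{-1}(\dg w))$ is analytic. Let $r_A\colon\Omega\to\Omega_A$ replace $h'(n)$ by $0$ wherever Eq.~\eqref{eq:constraint} fails. This map is jointly continuous in $A$ and $\xi$, and it sends cones onto cones. By Proposition~\ref{prop:orth}, $\dg w\perp\pi(\dg a)$ iff $O(r_A(\xi),\pi^{-1}(\dg w))$ holds for a nonmeager set of $\xi\in\Omega$. Apply Theorem~\ref{thm:novikov}.

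\smallskip
\textbf{(4)} \emph{The relation $\Ann(\dg c)=\Ann(\pi(\dg a))$ is analytic in $(A,C)$.} By Lemma~\ref{lem:basic}(b), it holds iff $\dg a=\dg c=\dg0$, or both degrees are non-zero and for all $e$ we have $\dg c\perp\pi(\dsm A^\perp_e)$ and $\dsm C^\perp_e\perp\pi(\dg a)$.

\smallskip
\textbf{(5)} \emph{The set $\mathcal Q=\{(H,X):\dg x\le\pi(\dsm D(H))\}$ is Borel.} Write $A=D(H)$, and consider the following condition on $(H,N,X)$:
\[
 \Ann(\pi(\dg a))\subseteq\Ann(\dg x)\ \ \&\ \ \Max(\dg x,\pi(\dg c_{A,N})).
\]
Its truth is unchanged if $\pi(\dg a)$ and $\pi(\dg c_{A,N})$ are replaced by any degrees with the same annihilators. By (4), quantifying existentially over representatives of such degrees shows that the condition is analytic, and quantifying universally shows that it is coanalytic. Hence it is Borel. Now apply Lemma~\ref{lem:exact} to $\pi^{-1}(\dg x)$, and then Theorem~\ref{thm:novikov}.

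\smallskip
\textbf{(6)} It remains to select a pair of the greatest degree in each section of $\mathcal Q$. Let $\mathcal Y=\HH\times3^\omega$. Let $\mathcal F$ be the family of all closed subsets of the sets
\[
 \{H\}\times\{X:X\subseteq X'\},\qquad (H,X')\in\mathcal Q.
\]
This family is Borel. Indeed, choose a dense sequence $(H_n,X_n)$ in a non-empty closed set in a Borel way. The set belongs to $\mathcal F$ iff all $H_n$ are equal, $\bigcup_nX_n$ is a pair, and $(H_0,\bigcup_nX_n)\in\mathcal Q$.

Let $B$ represent $\pi(\dsm D(H))$ and have non-empty components. Then $\mathcal Q_H$ consists of the subpairs of the countably many pairs $f^{-1}(B)$ with $f$ computable. So Theorem~\ref{thm:BH} applies to $\{(H,(H,X)):(H,X)\in\mathcal Q\}$. Let $\mathcal A_n\subseteq\HH\times\mathcal Y$ be the resulting Borel sets, and put
\[
 X_n(H)=\bigcup\{X:(H,(H,X))\in\mathcal A_n\}.
\]
Then $X_n(H)\in\mathcal Q_H$ for all $n$, and $B\subseteq X_n(H)$ for some $n$. Each condition $k\in X_n(H)^\eps$ is analytic, so the maps $X_n$ are Baire measurable. Put $X(H)=X_n(H)$ for the least $n$ such that $X_m(H)\smle X_n(H)$ for all $m$.
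\end{proof}

\subsection{Iterating the successor}

\begin{proposition}\label{prop:iterate}
For any degrees $\dg a_1$ and $\dg a_2$, either $\dg a_s\le\pi(\dg a_s)$ for both $s=1,2$, or $\dg a_s^*\le\pi(\dg a_s)$ for both $s=1,2$.
\end{proposition}
\begin{proof}
Let $B_s$ represent $\pi(\dg a_s)$, and take $X(H)$ from Proposition~\ref{prop:measurable}. We may assume that $A_s$, $B_s$ and $X(H)$ have non-empty components, so that reductions need not output answers. For $\gamma\in2^{<\omega}$ and $\lambda\in\omega^{<\omega}$ of equal length, write
\[
 (\gamma,\lambda)\Vdash_\eps a
\]
if $a\in X(H)^\eps$ for comeager many $H$ in the cone $(\gamma,\lambda)$. For comeager many $H$, each true statement $a\in X(H)^\eps$ is forced in this sense by an initial segment of $H$.

Our aim is to transport the operation $h\mapsto h+1$ along $\pi$ and iterate it. Category gives a uniform reduction only on a cone, and its outputs may belong to another cone. We return to the original cone in two ways whose additional requirements have disjoint supports. The meet then erases both requirements.

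\smallskip
\textbf{(1)} \emph{Uniform reductions.} There are numbers $m\le n$, strings
\[
 \sigma\in2^n,\qquad \eta,\eta',\theta\in\omega^m,\qquad \alpha,\alpha',\beta_s,\beta'_s\in\omega^{n-m},
\]
and computable functions $M,P,P',F_s$ such that $\alpha(i)\alpha'(i)=0$ for all $i$, and the following statements hold for all strings of matching lengths.
\begin{itemize}
\item[(M)] Suppose that $(\sigma\gamma,\eta\mu)\Vdash_\eps a$ and $(\sigma\gamma,\eta'\mu')\Vdash_\eps a'$. If $\nu(i)=\mu(i)+1$ whenever $\mu(i)\mu'(i)\ne0$, then $(\sigma\gamma,\theta\nu)\Vdash_\eps M(a,a')$.
\item[(P)] If $(\sigma\gamma,\theta\alpha\lambda)\Vdash_\eps a$, then $(\sigma\gamma,\eta\alpha\lambda)\Vdash_\eps P(a)$.
\item[(P$'$)] If $(\sigma\gamma,\theta\alpha'\lambda)\Vdash_\eps a$, then $(\sigma\gamma,\eta'\alpha'\lambda)\Vdash_\eps P'(a)$.
\item[(F)] Suppose that $(\sigma\gamma,\theta\beta_s\lambda)\Vdash_\eps a$ and $(\sigma\gamma,\theta\beta'_s\lambda)\Vdash_\eps a$. If $\varphi(\sigma{}^\frown(\gamma\restr i),\lambda(i))\in A_s^{\gamma(i)}$ for all $i<|\gamma|$, then $F_s(a,a)\in B_s^\eps$.
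\end{itemize}

To obtain (M), consider the space of all $(G,h,h',h'')$ such that $h''(i)=h(i)+1$ whenever $h(i)h'(i)\ne0$. At each of its points, $D(G,h)\times D(G,h')\smle D(G,h'')$: answer if the two strings differ, and otherwise add $1$ to the first label. Applying $\pi$, we get
\[
 X(G,h)\times X(G,h')\smle X(G,h'').
\]
The three projections to $\HH$ map cones onto cones. Hence the set where a given computable function is such a reduction has the Baire property. So one function $M$ works for comeager many points of a cone $(\sigma_0,\eta,\eta',\theta)$, whose length we call $m$. Under the hypotheses of (M), with any $\sigma\supseteq\sigma_0$, we have $M(a,a')\in X(G,h'')^\eps$ for comeager many points of the cone $(\sigma\gamma,\eta\mu,\eta'\mu',\theta\nu)$. Projecting to $(G,h'')$ gives the conclusion.

The other functions are obtained by the same argument, one after another. Replacing the initial segment $\theta$ of $h$ by $\eta$ does not change the degree of $D(G,h)$, and hence of $X(G,h)$. This gives $P$ on a subcone $(\sigma_1,\theta\alpha)$ of $(\sigma_0,\theta)$. Likewise we get $P'$ on a subcone $(\sigma_2,\theta\alpha')$ of $(\sigma_1,\theta0\dots0)$. By Lemma~\ref{lem:cover}(a), $X(G,h)\times X(G,h')\smle B_s$ throughout $\Omega^m_{A_s}$. This gives $F_1$ on a subcone $(\sigma_3,\theta\beta_1,\theta\beta_1')$ of $(\sigma_2,\theta0\dots0,\theta0\dots0)$ in $\Omega_{A_1}^m$, and then $F_2$ on a subcone $(\sigma,\theta\beta_2,\theta\beta_2')$ of $(\sigma_3,\theta0\dots0,\theta0\dots0)$ in $\Omega_{A_2}^m$. Finally, put $n=|\sigma|$ and pad $\alpha,\alpha',\beta_1,\beta_1'$ with zeros.

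\smallskip
\textbf{(2)} \emph{Names.} Call $a$ an \emph{$\eps$-name for $(\gamma,\lambda)$} if
\[
 (\sigma\gamma,\theta\mu\lambda)\Vdash_\eps a\quad\text{for every }\mu\in\omega^{n-m}.
\]
Write $\lambda+j$ for the result of adding $j$ to every entry of $\lambda$. The strings $\alpha$ and $\alpha'$ have disjoint supports, so (P), (P$'$) and (M) give:
\begin{equation}\label{eq:succ}
\parbox{0.84\textwidth}{if $a$ is an $\eps$-name for $(\gamma,\lambda)$, then $M(P(a),P'(a))$ is an $\eps$-name for $(\gamma,\lambda+1)$.}
\end{equation}

Let $U^\eps$ be the set of all $\eps$-names, for arbitrary $(\gamma,\lambda)$. We claim that $U^0\cap U^1\ne\emptyset$. Consider the cone $(\sigma,\eta0\dots0,\eta'0\dots0)$ of $\Omega$. For comeager many of its points $(G,h,h')$, any $a\in X(G,h)^\eps$ and $a'\in X(G,h')^\eps$ are forced by initial segments, and then $M(a,a')\in U^\eps$ by (M). If $U$ were a disjoint pair, the degree $\pi^{-1}(\dg u)$ would therefore contradict Lemma~\ref{lem:cover}(c).

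So fix $a_0$ that is an $\eps$-name for some $(\gamma_\eps,\lambda_\eps)$, for both $\eps=0,1$. Put $a_{j+1}=M(P(a_j),P'(a_j))$. The sequence $(a_j)$ is computable, and by Eq.~\eqref{eq:succ}, $a_j$ is an $\eps$-name for $(\gamma_\eps,\lambda_\eps+j)$.

\smallskip
\textbf{(3)} \emph{Decoding.} Let $I$ be the finite set of nodes $\sigma{}^\frown(\gamma_\eps\restr i)$, where $\eps\in\{0,1\}$ and $i<|\gamma_\eps|$. Say that $f\colon I\to\omega$ is \emph{$(s,\eps)$-correct} if
\[
 f(\sigma{}^\frown(\gamma_\eps\restr i))\in A_s^{\gamma_\eps(i)}\quad\text{for all }i<|\gamma_\eps|.
\]
Let $\ell$ bound all entries of $\lambda_0$ and $\lambda_1$, and compute $j=j(f)$ as in Eq.~\eqref{eq:phi}. By (F),
\[
 f\text{ is $(s,\eps)$-correct}\ \Longrightarrow\ F_s(a_{j(f)},a_{j(f)})\in B_s^\eps.
\]
If $\gamma_0$ and $\gamma_1$ were comparable, one $f$ would be correct for both values of $\eps$. This is impossible, since $B_s$ is disjoint. So $\sigma\gamma_0$ and $\sigma\gamma_1$ split at a node $\tau\in I$, say $\tau\delta\subseteq\sigma\gamma_0$.

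At each node of $I$ other than $\tau$, the two correctness conditions together require membership in just one component of $A_s$. Fix a value in that component, and let $f_k$ extend these values by $f_k(\tau)=k$. Then $f_k$ is $(s,0)$-correct for $k\in A_s^\delta$, and $(s,1)$-correct for $k\in A_s^{1-\delta}$. Thus the computable function
\[
 k\mapsto F_s(a_{j(f_k)},a_{j(f_k)})
\]
reduces $A_s$ to $B_s$ if $\delta=0$, and $A_s^*$ to $B_s$ if $\delta=1$. The bit $\delta$ does not depend on $s$.
\end{proof}

\section{Finishing the proof of the main result}\label{sec:finish}

\subsection{The automorphism group}

By Proposition~\ref{prop:iterate}, either $\dg a\le\pi(\dg a)$ for all $\dg a$, or $\dg a^*\le\pi(\dg a)$ for all $\dg a$. Composing $\pi$ with $*$ if necessary, assume the former. Then $\pi^{-1}(\dg a)\le\dg a$ for all $\dg a$. Now apply the same dichotomy to $\pi^{-1}$. Its second alternative would give $\dg k^*\le\dg k$, that is, $\overline K\le_mK$. Hence $\dg a\le\pi^{-1}(\dg a)$ for all $\dg a$, and $\pi$ is the identity. This proves Theorem~\ref{thm:main}(a).

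\subsection{Eliminating parameters}

For a tuple $\bar{\dg q}$, let $\mathcal M_{\bar{\dg q}}$ and $\Deg_{\bar{\dg q}}$ be the structure and the relation defined by the formulas of Propositions~\ref{prop:arith} and~\ref{prop:param}, with $\bar{\dg q}$ in place of $\bar{\dg p}$.

A single set can code any countable family of pairs. So Proposition~\ref{prop:param} provides a formula $\psi(x;\bar z)$ such that every at most countable set of degrees is defined by $\psi(x;\bar{\dg z})$ for some $\bar{\dg z}$. Here $\bar{\dg z}$ consists of $\bar{\dg p}$ and the code of a family of representatives.

\begin{definition}
The parameter-free formula $\Code(\bar q)$ is the conjunction of the following conditions.
\begin{itemize}
\item[(C1)] $\mathcal M_{\bar q}$ is a two-sorted structure whose numbers satisfy Robinson's arithmetic and whose sets satisfy extensionality and the induction axiom.
\item[(C2)] For every $\bar z$, the numbers of $\mathcal M_{\bar q}$ satisfying $\psi(x;\bar z)$ form a set of $\mathcal M_{\bar q}$.
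\item[(C3)] $\Deg_{\bar q}$ is a map from the disjoint pairs of $\mathcal M_{\bar q}$ onto the whole lattice, and $\Deg_{\bar q}(A)\le\Deg_{\bar q}(B)$ iff $\mathcal M_{\bar q}\models A\smle B$.
\end{itemize}
\end{definition}

The tuple $\bar{\dg p}$ satisfies $\Code$.

\begin{proposition}\label{prop:code}
If $\Code(\bar{\dg q})$ holds, then $\mathcal M_{\bar{\dg q}}\cong\mathcal N_2$. Under this isomorphism, $\Deg_{\bar{\dg q}}$ is either $A\mapsto\dg a$ or $A\mapsto\dg a^*$.
\end{proposition}
\begin{proof}
The standard numbers of $\mathcal M_{\bar{\dg q}}$ form a countable set of degrees. By (C2) they form a set of $\mathcal M_{\bar{\dg q}}$, so by induction there are no other numbers. By (C2) again, every collection of numbers is a set of $\mathcal M_{\bar{\dg q}}$. Hence $\mathcal M_{\bar{\dg q}}\cong\mathcal N_2$. By (C3), the map $\dg a\mapsto\Deg_{\bar{\dg q}}(A)$ is an automorphism of $\Lsm$, and Theorem~\ref{thm:main}(a) applies.
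\end{proof}

\subsection{Final steps of the proof}\label{subsec:final}

Call $\bar{\dg q}$ \emph{oriented} if $\Code(\bar{\dg q})$ holds and $\Deg_{\bar{\dg q}}(K,\overline K)=\dg k$. This property is definable from $\dg k$, and $\bar{\dg p}$ has it. Since $\dg k\ne\dg k^*$, Proposition~\ref{prop:code} shows that $\Deg_{\bar{\dg q}}(A)=\dg a$ for every oriented $\bar{\dg q}$ and every $A$.

The pairs $K_n=(\emptyset^{(n)},\overline{\emptyset^{(n)}})$ are uniformly definable in $\mathcal N_2$ and have distinct degrees. So for oriented tuples $\bar{\dg q}$ and $\bar{\dg q}'$, the isomorphism between $\mathcal M_{\bar{\dg q}}$ and $\mathcal M_{\bar{\dg q}'}$ is uniformly definable. It matches numbers $n$ and $n'$ iff $\Deg_{\bar{\dg q}}(K_n)=\Deg_{\bar{\dg q}'}(K_{n'})$, and it matches sets by their elements. Take the disjoint union of the structures $\mathcal M_{\bar{\dg q}}$ over all oriented $\bar{\dg q}$, modulo these isomorphisms. This is an interpretation of $\mathcal N_2$ in $(\Lsm,\dg k)$ on which the map $A\mapsto\dg a$ is definable, and Theorem~\ref{thm:main}(b) follows.

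For (c), a relation definable in $\Lsm$ without parameters is invariant under $*$, and its definition translates into $\mathcal N_2$ because $\smle$ is arithmetical. Conversely, let $\mathcal R$ be invariant under $*$, and let $\chi$ define the corresponding relation on pairs in $\mathcal N_2$. By Proposition~\ref{prop:code}, $\mathcal R(x_1,\dots,x_n)$ is equivalent to
\[
 \exists\bar q\,\Bigl(\Code(\bar q)\ \&\ \exists A_1,\dots,A_n\in\mathcal M_{\bar q}\ \bigl(\mathcal M_{\bar q}\models\chi(\bar A)\ \&\ \textstyle\bigwedge_{i}\Deg_{\bar q}(A_i)=x_i\bigr)\Bigr).
\]
This completes the proof of Theorem~\ref{thm:main}. The last translation is effective, so the case $n=0$ gives $\Th(\mathcal N_2)\le_m\Th(\Lsm)$ and recovers the main theorem of~\cite{Baz26}.

\end{document}
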